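\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Mfrak}{\mathfrak{M}}
\newcommand{\Nfrak}{\mathfrak{N}}
\newcommand{\Zfrak}{\mathfrak{Z}}
\newcommand{\Dfrak}{\mathfrak{D}}

\title{Uniform Undecidability in Positive Characteristic through Roots of Unity}
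\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of the theorem of Pasten, Pheidas and Vidaux that positive existential arithmetic is encodable, uniformly in the characteristic, in polynomial rings and in subrings of function fields of bounded genus. The Frobenius relation is defined by a congruence modulo $X^n-1$, with one argument for all primes. Multiplication is recovered from $p$-divisibility by one formula for both the natural numbers and the integers. B\"uchi's problem is not used.
\end{abstract}

\section{Introduction}

By a theorem of Ax \cite{Ax}, one can decide whether a system of polynomial equations over $\Z$ is solvable in $\F_p$ for every prime $p$. Pasten, Pheidas and Vidaux \cite{PPV,PPV14} discovered that nothing of the kind holds for $\F_p[z]$. Given a system of equations in which some unknowns are required to be non-constant, no algorithm can tell whether it is solvable in $\F_p[z]$ for
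\begin{enumerate}
\item at least one odd prime $p$,
\item every odd prime $p$,
\item infinitely many primes $p$,
\item almost every prime $p$.
\end{enumerate}
These statements, and their analogues for function fields, follow from an encoding of arithmetic that does not depend on $p$. Our purpose is to give a simpler construction of such an encoding.

The plan goes back to Denef \cite{Denef} and Pheidas \cite{Phe87,Phe91}, who worked with a fixed prime. One defines the relation ``$y$ is a $p^s$-th power of $x$'' in the ring, reads it on exponents as multiplication by a power of $p$, and recovers ordinary multiplication from that. The difficulty is to do so with formulas that do not mention $p$.

For function fields, the first step is deduced in \cite{PPV} from the solution of B\"uchi's problem, which is quoted there for $p\ge312g+169$ in genus $g$ (see \cite{SV}). Pasten \cite{Pasten} later found a direct argument for all odd $p$, and Daans \cite{Daans} added $p=2$. Theirs is the simplest treatment we know of, and the closest to ours. As presented in \cite[Sections 3 and 4]{Daans}, it has three cases. For large $p$ one asks that several products $(x-j)(y-j)$ be squares. For small odd $p$ the linear factors are replaced by a sufficient supply of irreducible polynomials, and a further lemma bounds the number of points where $x$ and $y$ take conjugate values. For $p=2$ one repeats the proof with Artin--Schreier equations. For the last step of the plan, recent work such as \cite{Fehm} still relies on \cite{PPV14}. In \cite{PPV} that step is carried out twice, for $\N$ and for $\Z$, by an analysis of several exponential equations.

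We make two changes. First, we define the Frobenius relation through the congruence
\begin{equation}\label{key}
y-X^e\equiv(x-X)^e\,U(X)^n\pmod{X^n-1}.
\end{equation}
The point is that the same $n$ occurs as the exponent of $U$ and as the order of the roots of unity. Orders of vanishing then determine a power of $p$ modulo $n$, and this residue is exactly what governs its action on the $n$-th roots of unity. Conjugate values never have to be counted, and the three cases disappear. Secondly, we replace the exponential equations by one inequality, which serves for $\N$ and $\Z$ alike.

We now fix notation, mostly that of \cite{PPV}, and state the results.

\begin{notation}\label{notation}
\begin{enumerate}
\item The letter $p$ denotes a prime, and $0\in\N$. We abbreviate ``positive existential'' to ``p.e.''
\item We put $\Lcal_A=\{0,1,+,\cdot\}$, $\Lcal_z=\Lcal_A\cup\{z\}$, $\Lcal_{z,\ord}=\Lcal_z\cup\{\ord\}$ and $\Lcal_T=\Lcal_A\cup\{T\}$. Here $z$ is a constant symbol, and $\ord$ and $T$ are unary predicates.
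\item For integers $x,y$, we write $x\mid_p y$ if $y=\pm p^sx$ for some $s\in\Z$. The symbol for this relation is $R$.
\item The classes $\Ncal$, $\Zcal$ and $\Dcal$ consist respectively of the structures
\begin{gather*}
\Nfrak_p=(\N;0,1,+,\mid_p),\qquad \Zfrak_p=(\Z;0,1,+,\ge0,\mid_p),\\
\Dfrak_p=(\Z;0,1,+,\mid,\mid_p,T),
\end{gather*}
for all primes $p$. In $\Dfrak_p$, $T(x)$ means $|x|\ge2$.
\item Function fields are in one variable and of positive characteristic.
\item The class $\Omega_g$ consists of the following $\Lcal_{z,\ord}$-structures. Take a function field $K$ of genus at most $g$, the normalized valuation $v$ of a prime divisor of $K$, an element $z$ with $v(z)=1$, and any subring $A$ of $K$ containing $z$. Interpret $\ord(x)$ in $A$ as $v(x)\ge0$.
\item The class $\Pcal$ consists of all polynomial rings $F[z]$ over fields of positive characteristic. They are $\Lcal_T$-structures in which $T(x)$ means $x\notin F$.
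\item In a ring $A$ of characteristic $p$, $R_A(x,y)$ means that $y=x^{p^s}$ or $x=y^{p^s}$ for some $s\in\N$.
\end{enumerate}
\end{notation}

The two ingredients of the proof are the following.

\begin{theorem}\label{Frob}
For each $g\ge0$ there is a p.e.\ $\Lcal_A$-formula $\varphi_g(x,y)$ with these properties.
\begin{enumerate}
\item\label{Frob1} In every commutative ring $A$ of prime characteristic, $R_A(x,y)$ implies $\varphi_g(x,y)$.
\item\label{Frob2} If $A$ is a subring of a function field of genus at most $g$, and $x,y\in A$ are not both constant, then $\varphi_g(x,y)$ implies $R_A(x,y)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{FrobCor}
Consider the subrings $A$ of function fields of genus at most $g$ that contain a non-constant element. One p.e.\ formula defines $R_A$ in all of them over $\Lcal_z$, with $z$ any non-constant element of $A$. The same holds over $\Lcal_T$, with $T$ meaning ``non-constant''.
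\end{corollary}

\begin{theorem}\label{Mult}
For each of the classes $\Ncal$, $\Zcal$ and $\Dcal$, one p.e.\ formula defines multiplication in all members of the class.
\end{theorem}

The main theorem uses the following notion from \cite{PPV}.

\begin{definition}
Let $\Mfrak$ be $\N$ or $\Z$, and let $\Ucal$ be a non-empty class of $\Lcal$-structures. The p.e.\ theory of $\Mfrak$ is \emph{uniformly encodable in $\Ucal$ over $\Lcal$} if an algorithm turns each p.e.\ $\Lcal_A$-sentence $G$ into a p.e.\ $\Lcal$-sentence which holds in every member of $\Ucal$ when $\Mfrak\models G$, and in no member of $\Ucal$ otherwise.
\end{definition}

\begin{theorem}\label{Main}
The p.e.\ theories of $\N$ and of $\Z$ are uniformly encodable in
\begin{enumerate}
\item\label{M1} each of $\Ncal$, $\Zcal$ and $\Dcal$, over its own language;
\item\label{M2} $\Omega_g$ over $\Lcal_{z,\ord}$, for every $g\ge0$;
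\item\label{M3} any non-empty subclass of $\Omega_g$, over $\Lcal=\Lcal_z$ or $\Lcal=\Lcal_z\cup\{\ne\}$, provided that one p.e.\ $\Lcal$-formula defines $\ord$ throughout the subclass (for instance, the polynomial rings over $\Lcal_z$);
\item\label{M4} $\Pcal$ over $\Lcal_T$.
\end{enumerate}
\end{theorem}

This contains every item of the two encoding theorems in the introduction of \cite{PPV}. There, Item \ref{M2} is stated for subclasses of $\Omega_g$ subject to a hypothesis on B\"uchi's problem, with $\ne$ in the language, and Item \ref{M4} is stated in odd characteristic. Small characteristics have since been treated in \cite{PPV14,Pasten,Daans}; our contribution is the proof, in which they need no separate attention.

\begin{corollary}\label{Undec}
Let $\Ucal$ be a non-empty subclass of a class in Theorem \ref{Main}. It is undecidable whether a p.e.\ sentence of the corresponding language holds in
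\begin{enumerate}
\item some member of $\Ucal$;
\item every member of $\Ucal$;
\item infinitely many members of $\Ucal$, if $\Ucal$ is infinite;
\item all but finitely many members of $\Ucal$, if $\Ucal$ is infinite.
\end{enumerate}
\end{corollary}

Several ideas below are borrowed. The count in Lemma \ref{count} is that of Nevanlinna's five-value theorem \cite{Nev}, and its use for the Frobenius relation follows Pasten \cite{Pasten}. The pair of $p$-divisibilities in Lemma \ref{rigid} and the geometric sum in Lemma \ref{product} come from Pheidas \cite{Phe87}. The Pell equation is Denef's \cite{Denef}, and its use over $\Lcal_T$ is due to Pheidas and Zahidi \cite{PZ}. Reading integers as orders is an idea of Pheidas \cite{Phe87,Phe91}; as in \cite[Section 2.4]{Fehm}, we use it to translate sentences without building an interpretation. We prove all that we need from these works. Apart from textbook facts, we quote only the negative solution of Hilbert's tenth problem and the two results on the genus recalled in Section \ref{SecFrob}.

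We close with two questions that our method does not answer.
\begin{enumerate}
\item Does Item \ref{M2} of Theorem \ref{Main} hold without a bound on the genus?
\item Does it hold without the predicate $\ord$? For rational function fields of a fixed characteristic, see \cite{Fehm}.
\end{enumerate}

\section{Generalities on uniform encodings}\label{SecEnc}

The p.e.\ theories of $\N$ and $\Z$ reduce effectively to each other, because an integer is a difference of two natural numbers and the natural numbers are the sums of four integer squares. So in each item of Theorem \ref{Main} it suffices to encode one of them. We use subtraction freely in formulas, since it can be removed by moving terms across an equation or by adding an existential variable.

\begin{proof}[Proof of Corollary \ref{Undec} from Theorem \ref{Main}]
Apply the encoding to a p.e.\ sentence $G$. For the resulting sentence, each of the four questions has a positive answer exactly when $\N\models G$. The p.e.\ theory of $\N$ is undecidable by the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}.
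\end{proof}

\section{The case of the integers}

Let $\Gamma$ be $\N$ or $\Z$. We treat $\Ncal$, $\Zcal$ and $\Dcal$ together by keeping only what order and divisibility have in common.

\begin{definition}
A \emph{size relation} on $\Gamma$ is a binary relation $\preceq$ such that
\begin{enumerate}
\item[(a)] if $x\preceq y$, then $|x|\le|y|$ and $|y|\ge2$;
\item[(b)] if $x\mid y$ and $y\ge2$, then $x\preceq y$.
\end{enumerate}
\end{definition}

In $\Nfrak_p$ and $\Zfrak_p$ we take ``$|x|\le y$ and $y\ge2$'', and in $\Dfrak_p$ we take ``$x\mid y$ and $T(y)$''. These size relations have p.e.\ definitions independent of $p$. It is therefore enough to define multiplication by one p.e.\ formula in all structures $(\Gamma;0,1,+,\mid_p,\preceq)$ with $\preceq$ a size relation. Fix such a structure.

\subsection{Products by powers of $p$}

\begin{lemma}\label{rigid}
Let $q,x,y$ be integers with $|q|\ge2$, $|x+1|\ge4|q|$ and $|x|\le|y|$. If $x\mid_p y$ and $x+1\mid_p y+q$, then $y=qx$.
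\end{lemma}
\begin{proof}
Write $y=\alpha x$ and $y+q=\beta(x+1)$ with $\alpha,\beta\in\pm p^{\Z}$. Then $|\alpha|\ge1$ and $(\beta-\alpha)(x+1)=q-\alpha$, so
$$
|\beta-\alpha|\le\frac{|q|+|\alpha|}{4|q|}\le\frac14+\frac{|\alpha|}{8}<\frac{|\alpha|}{2}.
$$
Every element of $\pm p^{\Z}$ other than $\alpha$ is at distance at least $|\alpha|/2$ from $\alpha$. Hence $\beta=\alpha$, and so $q=\alpha$.
\end{proof}

To handle an arbitrary $x$, we write it as a difference of two large numbers. Let $\sigma(q,x,y)$ be the formula
\begin{multline*}
1\preceq q\ \wedge\ \exists x_1,x_2,y_1,y_2\Big(x=x_1-x_2\ \wedge\ y=y_1-y_2\ \wedge\ 5q\preceq x_1\\
\wedge\ 5q+1\preceq x_2\ \wedge\bigwedge_{i=1,2}\big(x_i\preceq y_i\wedge R(x_i,y_i)\wedge R(x_i+1,y_i+q)\big)\Big).
\end{multline*}

\begin{lemma}\label{sigma}
If $\sigma(q,x,y)$ holds, then $|q|\ge2$ and $y=qx$. Conversely, $\sigma(q,x,qx)$ holds for all $x\in\Gamma$ when $q=p^s$ with $s\ge1$.
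\end{lemma}
\begin{proof}
Assume $\sigma(q,x,y)$. By (a) we have $|q|\ge2$, $|x_i|\le|y_i|$ and $|x_i+1|\ge5|q|-2\ge4|q|$. Lemma \ref{rigid} gives $y_i=qx_i$, whence $y=qx$.

For the converse, since $5q$ and $5q+1$ are coprime, we can write $x=x_1-x_2$ with $x_1$ a positive multiple of $5q$ and $x_2$ a positive multiple of $5q+1$. Take $y_i=qx_i$ and use (b).
\end{proof}

\subsection{Multiplication uniformly in $\Ncal$, $\Zcal$ and $\Dcal$}

Given $x,y,w$, consider the following conditions on $h,Q,r,s,i,j\in\Gamma$, where $d$ abbreviates $h^6-1$:
\begin{gather}
2t+1\preceq h^2-h\qquad\text{for each }t\in\{x,y,w\},\label{c1}\\
dr=Q-1,\qquad ds=(Q-1)y,\label{c2}\\
r=x+di,\qquad s=w+dj.\label{c3}
\end{gather}
The only products of variables needed are repeated multiplications by $h$ and one multiplication by $Q$. Name each product by a new variable and express it with $\sigma$, putting $h$ or $Q$ in the first argument. Quantifying existentially all variables except $x,y,w$ gives a p.e.\ formula $\mu(x,y,w)$.

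\begin{lemma}\label{product}
The formula $\mu(x,y,w)$ holds if and only if $w=xy$.
\end{lemma}
\begin{proof}
Assume $\mu(x,y,w)$. By Lemma \ref{sigma}, $|h|\ge2$ and \eqref{c1}--\eqref{c3} hold. From \eqref{c2} we get $s=ry$, so \eqref{c3} gives $w\equiv xy\pmod d$. From \eqref{c1} we get $|2t+1|\le2h^2-1$, so $|x|,|y|,|w|\le h^2$. Thus $|w-xy|\le h^2+h^4<d$, and $w=xy$.

Assume $w=xy$. Write $|(2x+1)(2y+1)(2w+1)|=p^am$ with $p\nmid m$, and choose $h=p^k$ with $k>a$ and $h\equiv1\pmod m$. Then \eqref{c1} holds by (b). Choose $\ell\ge\max(1,x)$ with $\ell\equiv x\pmod d$, and put
$$
Q=h^{6\ell},\qquad r=1+h^6+\dots+h^{6(\ell-1)},\qquad s=ry.
$$
Then \eqref{c2} holds. Moreover $r\equiv\ell\equiv x\pmod d$ and $r\ge\ell\ge x$, so \eqref{c3} holds with $i=(r-x)/d\in\N$ and $j=iy\in\Gamma$. As $h$ and $Q$ are powers of $p$ greater than $1$, Lemma \ref{sigma} shows that the required instances of $\sigma$ are true.
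\end{proof}

This proves Theorem \ref{Mult}. Item \ref{M1} of Theorem \ref{Main} follows, on expressing each product in an $\Lcal_A$-sentence by means of $\mu$.

\section{Pell equations in every characteristic}\label{SecPell}

Let $A=F[z]$, with $F$ a field of characteristic $p$, and let $a\in A$ have degree $d>0$. Let $\eps$ be a root of $X^2-aX+1$; the other root is $\eps^{-1}=a-\eps$. If $\eps$ were in $F(z)$, both roots would be units of the integrally closed ring $A$, and $a$ would be constant. So $B=A[\eps]$ is free over $A$ with basis $1,\eps$. It has the conjugation $\bar\eps=\eps^{-1}$, and for $\gamma=x+y\eps$ we have
$$
\Nm\gamma=x^2+axy+y^2,\qquad\Tr\gamma=2x+ay,\qquad\gamma-\bar\gamma=y(\eps-\eps^{-1}).
$$

Extend the valuation $-\deg$ to $F(z)(\eps)$. Since $\eps+\eps^{-1}=a$, we may assume, after exchanging the roots, that $\deg\eps=d$. Write $\eps^m=x_m+y_m\eps$ and $\tau_m=\Tr\eps^m=\eps^m+\eps^{-m}$. Then $\tau_0=2$, $y_0=0$, and
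\begin{equation}\label{degrees}
\deg\tau_m=|m|d,\qquad\deg y_m=(|m|-1)d\qquad(m\ne0).
\end{equation}

\begin{lemma}\label{pell}
Let $\gamma\in B$ and $m,n\in\Z$. Then
\begin{enumerate}
\item $\gamma\in\eps^{\Z}$ if and only if $\Nm\gamma=1$ and $\eps-1$ divides $\gamma-1$ in $B$;
\item $m\mid n$ if and only if $\eps^m-1$ divides $\eps^n-1$ in $B$;
\item $m\mid_p n$ if and only if $R_A(\tau_m,\tau_n)$;
\item $|m|\ge2$ if and only if $y_m$ is non-constant.
\end{enumerate}
\end{lemma}
\begin{proof}
In Items 1 and 2 the implications from left to right are clear.

1. Multiplying $\gamma=x+y\eps$ by a power of $\eps$ preserves both conditions, so we may assume $0\le\deg\gamma<d$. Since $\bar\gamma=\gamma^{-1}$, the element $y(\eps-\eps^{-1})=\gamma-\bar\gamma$ has degree less than $d$. Hence $y=0$ and $\gamma=\pm1$. If $\gamma\ne1$, then $\eps-1$ divides a non-zero constant, which is impossible because $\Nm(\eps-1)=2-a$.

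2. If $m=0$, then $\eps^n=1$ and $n=0$. Otherwise let $r\equiv n\pmod m$ with $0\le r<|m|$. Then $\eps^m-1$ divides $\eps^r-1$. Taking norms, $2-\tau_m$ divides $2-\tau_r$ in $A$, and \eqref{degrees} forces $r=0$.

3. We have $\tau_{\pm p^sm}=\tau_m^{p^s}$ for $s\ge0$. Conversely, if $R_A(\tau_m,\tau_n)$ holds, then by \eqref{degrees} either $m=n=0$, or both are non-zero and $|n|/|m|\in p^{\Z}$.

4. This follows from \eqref{degrees} and $y_0=0$.
\end{proof}

\section{The Frobenius relation}\label{SecFrob}

In this section we prove Theorem \ref{Frob} and Corollary \ref{FrobCor}. We use two classical facts.
\begin{itemize}
\item The genus of a function field does not increase under extension of the constant field \cite[Chapter V, Theorem 5]{Che}.
\item Let $K$ have genus $g$ and an algebraically closed constant field $k$. If $f\in K$ is not a $p$-th power, then $K/k(f)$ is separable, and its ramification indices $r_P$ satisfy $\sum_P(r_P-1)\le2g-2+2\deg f$ (Riemann--Hurwitz, see \cite[Chapter 3]{Sti}).
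\end{itemize}
Here $\deg f=[K:k(f)]$ is the number of zeros of $f$, and also of poles, counted with multiplicity. In this section constants have degree $0$.

\begin{lemma}\label{count}
Let $K$ be a function field of genus at most $g$ over an algebraically closed field $k$ of characteristic $p$. Let $n\ge6g+9$ be prime to $p$, and let $e\ge1$ be prime to $n$. Suppose that $x,y\in K$ are not both constant, and that for each $\zeta\in k$ with $\zeta^n=1$ there is $u_\zeta\in K$ with
$$
y-\zeta^e=(x-\zeta)^e\,u_\zeta^n.
$$
Then $R_K(x,y)$ holds.
\end{lemma}
\begin{proof}
Write $x=f_1^{q_1}$ and $y=f_2^{q_2}$, where the $q_i$ are powers of $p$ and each $f_i$ is either constant or not a $p$-th power. It suffices to show that $f_1=f_2$.

Choose integers $a_1,a_2$ with $a_1q_1\equiv1$ and $a_2q_2\equiv e\pmod n$; both are prime to $n$. The hypothesis becomes
$$
(f_2-\zeta^{a_2})^{q_2}=(f_1-\zeta^{a_1})^{eq_1}u_\zeta^n.
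$$
Take orders at a place $P$ and multiply by $a_1a_2e^{-1}$ modulo $n$. Whenever the two functions below are non-zero, we obtain
\begin{equation}\label{orders}
a_1\ord_P(f_2-\zeta^{a_2})\equiv a_2\ord_P(f_1-\zeta^{a_1})\pmod n.
\end{equation}
From now on we use only \eqref{orders}, which is symmetric in the two indices. So we may assume that $D=\deg f_1\ge\deg f_2$, and then $D\ge1$. Put $\rho=2g-2+2D\ge0$.

Consider the pairs $(\zeta,P)$ with $\zeta^n=1$ and $\ord_P(f_1-\zeta^{a_1})=1$. In such a pair, $P$ determines $\zeta$. The $n$ functions $f_1-\zeta^{a_1}$ have $nD$ zeros in all, counted with multiplicity. The multiple zeros account for at most $2\rho$ of these, by Riemann--Hurwitz and the inequality $r\le2(r-1)$ for $r\ge2$. So there are at least $nD-2\rho$ pairs.

Discard the pairs for which $\ord_P(f_2-\zeta^{a_2})\notin\{0,1\}$. If $f_2$ is non-constant, such a $P$ is a pole or a ramification point of $f_2$, so we lose at most $D+\rho$ pairs. If $f_2$ is constant, we lose only the pairs with $\zeta^{a_2}=f_2$, and there are at most $D$ of them. The number of remaining pairs is therefore at least
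$$
(n-1)D-3\rho=2D+(n-9)D-6g+6>2D.
$$

For a remaining pair, the right side of \eqref{orders} is $a_2\not\equiv0$, and the left side is $0$ or $a_1$. Hence $\ord_P(f_2-\zeta^{a_2})=1$ and $a_1\equiv a_2\pmod n$. It follows that
$$
f_1(P)=\zeta^{a_1}=\zeta^{a_2}=f_2(P).
$$
Thus $f_1-f_2$ vanishes at more than $2D$ places. As its degree is at most $2D$, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Frob}]
Let $\theta_{n,e}(x,y)$ say that there exist $t,u_0,\dots,u_{n-1}$ such that $nt=1$ and \eqref{key} holds with $U(X)=\sum u_iX^i$. Here $X$ is a formal indeterminate. Comparing coefficients turns \eqref{key} into $n$ polynomial equations over $\Z$, so $\theta_{n,e}$ is a p.e.\ $\Lcal_A$-formula. Define
$$
\varphi_g(x,y)\colon\quad\bigvee_{n\in\{6g+9,\,6g+10\}}\ \bigvee_{\substack{1\le e<n\\ \gcd(e,n)=1}}\big(\theta_{n,e}(x,y)\vee\theta_{n,e}(y,x)\big).
$$

For Item \ref{Frob1}, we may assume $y=x^q$ with $q=p^s$ and $s\ge0$. One of the two consecutive values of $n$ is prime to $p$, hence invertible in $A$. Write $q=e+mn$ with $m\ge0$ and $1\le e<n$; then $e$ is prime to $n$. In $A[X]/(X^n-1)$ we have
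$$
y-X^e=x^q-X^q=(x-X)^q=(x-X)^e\big((x-X)^m\big)^n,
$$
so $\theta_{n,e}(x,y)$ holds.

For Item \ref{Frob2}, we may assume that $\theta_{n,e}(x,y)$ holds, so that $p\nmid n$. Extend the constant field to its algebraic closure. The genus is still at most $g$, and $x,y$ are still not both constant. Substitute each $n$-th root of unity for $X$ in \eqref{key}, and apply Lemma \ref{count}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{FrobCor}]
As in \cite{PPV}, we handle constants with an auxiliary transcendental element. Let
$$
\psi(x,y)\colon\quad\varphi_g(x,y)\wedge\exists w\,\big(\varphi_g(z,w)\wedge\varphi_g(x+z,y+w)\big).
$$
If $y=x^{p^s}$ with $s\ge0$, then $\psi(x,y)$ holds with $w=z^{p^s}$. Conversely, assume $\psi(x,y)$. If $x$ and $y$ are not both constant, Theorem \ref{Frob} gives $R_A(x,y)$. If both are constant, it gives $w=z^q$ and $y+w=(x+z)^{q'}$ in the perfect closure, with $q,q'\in p^{\Z}$. Then $z^q-z^{q'}=x^{q'}-y$ is algebraic over the constants, so $q=q'$ and $y=x^q$. Hence $\psi(x,y)\vee\psi(y,x)$ defines $R_A$. Over $\Lcal_T$, treat $z$ as an existentially quantified variable subject to $T(z)$.
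\end{proof}

\section{Uniform encoding in rings of functions}

\begin{proof}[Proof of Items \ref{M2} and \ref{M3} of Theorem \ref{Main}]
Let
$$
\nu(x)\colon\quad\ord(x)\wedge\exists x',w\,\big(\varphi_g(z,w)\wedge xx'=w\big).
$$
Given a p.e.\ sentence $G$ over $\{0,1,+,R\}$, restrict its quantifiers to $\nu$ and replace its symbols $0$, $1$, $+$, $R$ by $1$, $z$, $\cdot$, $\varphi_g$ respectively. Call the result $G^*$. By Item \ref{M1}, it is enough to show that for $A\in\Omega_g$ of characteristic $p$,
$$
\Nfrak_p\models G\quad\text{if and only if}\quad A\models G^*.
$$

The map $m\mapsto z^m$ takes $0$, $1$, $+$ to $1$, $z$, $\cdot$. It takes $\mid_p$ into $\varphi_g$ by Theorem \ref{Frob}, and $\nu(z^m)$ holds with $w=z^{p^m}$. So it carries witnesses for $G$ to witnesses for $G^*$.

In the other direction, suppose that $\nu(x)$ holds. Since $z$ is non-constant, Theorem \ref{Frob} gives $w\ne0$. Hence $x\ne0$ and $v(x)\in\N$. The map $v$ takes $1$, $z$, $\cdot$ to $0$, $1$, $+$. If $x,y$ are non-zero and $\varphi_g(x,y)$ holds, then either $R_A(x,y)$ holds or both elements are constant, and in both cases $v(x)\mid_p v(y)$. So $v$ carries witnesses for $G^*$ to witnesses for $G$. This proves Item \ref{M2}.

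For Item \ref{M3}, replace $\ord$ by its definition. In a polynomial ring $F[z]$, with $v$ the order at $0$, that definition is $x=x$.
\end{proof}

\section{Uniform encoding in the language $\Lcal_T$}

\begin{proof}[Proof of Item \ref{M4} of Theorem \ref{Main}]
Let $A\in\Pcal$ have characteristic $p$, and let $a\in A$ be non-constant. In the notation of Section \ref{SecPell}, we represent elements of $B$ by their two coordinates in $A$. Products are given by
$$
(x+y\eps)(x'+y'\eps)=(xx'-yy')+(xy'+x'y+ayy')\eps.
$$
So norm, trace, product and divisibility in $B$ are expressed by p.e.\ $\Lcal_A$-formulas in $a$ and the coordinates, independent of $A$.

The injective map $m\mapsto\eps^m$ takes $0$, $1$, $+$ to $1$, $\eps$, $\cdot$. Lemma \ref{pell} describes its image and the relations $\mid$, $\mid_p$ and $T$. In that description we may replace $R_A(\tau_m,\tau_n)$ by $\varphi_0(\tau_m,\tau_n)$. Indeed, the two are equivalent by Theorem \ref{Frob} unless $m=n=0$, and in that case both are true.

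We can therefore rewrite each p.e.\ sentence $G$ in the language of $\Dcal$ as a p.e.\ $\Lcal_T$-formula $G^\dagger(a)$, independent of $A$, such that for every non-constant $a$,
$$
\Dfrak_p\models G\quad\text{if and only if}\quad A\models G^\dagger(a).
$$
Composing the encoding of Item \ref{M1} with $G\mapsto\exists a\,(T(a)\wedge G^\dagger(a))$ completes the proof.
\end{proof}

\begin{remark}
For each non-constant $a$, the last proof interprets $\Dfrak_p$ in $A$, so it applies to arbitrary first-order sentences. Since $T(x)$ just says that $x$ is neither zero nor a unit, the full theory of $\Z$ is also uniformly encodable in the full $\Lcal_A$-theories of the rings in $\Pcal$. This is the variant noted in \cite{PPV} for odd characteristic.
\end{remark}

\end{document}
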